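\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\cd}{\mathcal D}
\newcommand{\ZR}{\mathbb{R}}
\newcommand{\ZT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Id}{\mathbf{1}}

\begin{document}

\title{An elementary proof of a restriction estimate in $\ZR^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the $L^p\to L^p$ restriction estimate for the paraboloid in $\ZR^3$ when $p>3+1/5$, which contains the range $p>3+3/14$ of Wang and Wu. It needs no polynomial partitioning, decoupling theorem, dyadic pigeonholing or epsilon removal.
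\end{abstract}

\maketitle

\section{Introduction}

For a compactly supported $f\in L^1(\ZR^2)$, the extension operator of the paraboloid is
\begin{equation}
    Ef(x,t)=\int_{\ZR^2}e^{i(x\cdot\xi+t|\xi|^2)}f(\xi)\,d\xi,\qquad (x,t)\in\ZR^2\times\ZR.
\end{equation}
Stein's restriction conjecture for this operator reads as follows.

\begin{conjecture}
If $p>3$, then every $f\in L^p(B^2(0,1))$ obeys
\begin{equation}
\label{restriction}
    \|Ef\|_p\leq C_p\|f\|_p.
\end{equation}
\end{conjecture}

The Stein--Tomas exponent $4$ was lowered to $3+7/8$ by Bourgain \cite{Bou}, to $3+1/3$ by Tao \cite{Tao03}, and to $3+5/17$ by Bourgain and Guth \cite{BG}. Polynomial partitioning then gave $3+1/4$ (Guth \cite{Guth}) and $3+3/13$ (Wang \cite{Wang}). Wang and Wu \cite{WW22} reached $3+3/14$ by adding a hairbrush estimate and the refined decoupling theorem of \cite{GIOW}, which was also found by Du and Zhang. In \cite{WW24} they obtained $3+1/7$ from refined decoupling and the Furstenberg set estimate. The full range $p>3$ is the main result of the recent preprint \cite{OAI}.

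Our purpose is to prove the main theorem of \cite{WW22} by elementary means. The proof gives a slightly larger range.

\begin{theorem}
\label{main-thm}
Inequality \eqref{restriction} holds whenever $p>3+1/5$, and in particular whenever $p>3+3/14$.
\end{theorem}

We will show that for $16/5<p<\infty$,
\begin{equation}
\label{main-esti}
    \|Ef\|_p^p\leq C_p\|f\|_2^2\qquad\text{if }|f|\leq\Id_{B^2(0,1)}.
\end{equation}
Then $\|E\Id_U\|_p\lesssim|U|^{1/p}$ for all measurable $U\subset B^2(0,1)$ and all $p$ in this open range. The Marcinkiewicz interpolation theorem \cite[Chapter V]{SW} turns such bounds at two exponents into $L^p$ bounds between them. Since $p=\infty$ is trivial, Theorem \ref{main-thm} follows. Apart from this interpolation, we only use basic facts about the Fourier transform and H\"older's inequality.

\smallskip

The closest earlier argument, and the simplest one we know of, is outlined in the introduction of \cite{WW24}. It reaches $16/5$ by combining an $L^2$ estimate, refined decoupling in $L^4$, and a two-ends form of Bourgain's bush estimate. This scheme and the exponent are due to Wang and Wu. Their route passes through the Bourgain--Demeter theorem \cite{BD}, its refinement \cite{GIOW}, a pigeonholing to uniform two-ends shadings, an incidence bound for these shadings, and Tao's epsilon removal \cite{Tao99}. We replace all of these by three short arguments.

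First, we expand the $L^4$ norm at a single scale and count rectangles (Lemma \ref{one-scale}). Iterating the result bounds $\int|F|^4/W$ by $\int W$, where $F$ is a sum of wave packets and $W$ is their weighted counting function. This takes the place of both decoupling theorems, and wave packets of all amplitudes are treated at once.

Second, we cut the time interval into two separated pieces and assign each tube to the piece where it meets more of $W$. One planar $L^2$ bound and one use of H\"older's inequality control the tubes on the piece they are not assigned to (Lemma \ref{sorting}). There are no shadings and no refinements.

Third, each tube is assigned to exactly one piece, so a step of the induction on scales costs only a factor $1+O(R^{-\ga})$. These factors have a bounded product, and we get the global estimate \eqref{main-esti} directly.

\smallskip

Several ideas in these arguments come from elsewhere. Lai and Xu \cite{LX} and Oliveira and Ramos \cite{OR} recently gave elementary proofs of sharp (unrefined) $L^4$ decoupling, by a variational argument for an entropy inequality. The approximate rectangles \eqref{rectangle} appear in both papers. The observation that the true frequency of the short side is almost perpendicular to the long side is in \cite[(3.10)]{LX}. We use it differently, through the bounded overlap of sectors, and we set the low frequencies aside as in the high-low method of \cite{GMW}. Other weighted forms of refined decoupling are in \cite{CIW,CLPY}. Lemma \ref{planar} is a version of C\'ordoba's maximal estimate \cite{Cor}, and applying such an estimate to a bush goes back to Bourgain \cite{Bou}. Related and unrelated wave packets were introduced by Wolff \cite{Wolff}. An induction with constant close to one, in which a thin set is discarded and the frequency support may grow, was used by Tao \cite{Tao01} for the bilinear cone estimate.

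\medskip

\noindent{\bf Organization of the paper.} In Section \ref{prelim} we set up wave packets and prove the $L^4$ estimates and the planar estimate. The tubes are sorted in Section \ref{two-ends}, and the induction is carried out in Section \ref{induction}.

\medskip

\noindent{\bf Notations:}

\noindent$\bullet$ $A\lesssim B$ means $A\leq CB$. In Sections \ref{prelim} and \ref{two-ends} the constant $C$ is absolute, and elsewhere it may depend on $p$. $A\lessapprox B$ means $A\leq C_\e\de^{-\e}B$ for every $\e>0$. Whenever a scale $R$ is present, $\de=R^{-1/2}$.

\noindent$\bullet$ Points of $\ZR^3$ are written $z=(x,t)$, and $N_r(U)$ is the $r$-neighborhood of $U$. The Fourier transform is unitary, and $e^{i(x\cdot\xi+t\om)}$ has frequency $(\xi,\om)$.

\noindent$\bullet$ $\chi$ is a fixed Schwartz function on $\ZR$ with Fourier support in $[-1,1]$ and $|\chi|\geq1$ on $[-1,1]$.

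\noindent$\bullet$ For $x\in\ZR^2$ and $\rho>0$, put $w_\rho(x)=\rho^{-2}(1+|x|/\rho)^{-3}$. Then
\begin{equation}
\label{weight}
    \int w_\rho\sim1,\qquad w_\rho(x+y)\leq(1+|y|/\rho)^3w_\rho(x),\qquad w_\rho\ast w_\rho\lesssim w_\rho.
\end{equation}
The last bound holds because $\max\{|y|,|x-y|\}\geq|x|/2$.

\section{Preliminary lemmas}
\label{prelim}

\subsection{Wave packets}
\label{wp-section}

A sum of some of the wave packets of a bounded function need not obey the same bound. We therefore work in the following class.

\begin{definition}
Let $R\geq1$. A function $f\in L^2(\ZR^2)$ is $R$-admissible if
\begin{equation}
    \int_U|f|^2\leq\big|N_{20R^{-1/2}}(U)\cap B^2(0,1)\big|\qquad\text{for every Borel set }U\subset\ZR^2.
\end{equation}
\end{definition}

Such an $f$ is supported in $B^2(0,1+20\de)$ and has $\|f\|_2^2\leq\pi$. If $|f|\leq\Id_{B^2(0,1)}$, then $f$ is $R$-admissible for every $R$.

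Fix a real smooth $\vp$ supported in $[-1,1]^2$ with $\sum_{n\in\ZZ^2}\vp(\xi-n)^2=1$. To each pair $T=(a_T,v_T)\in\pi\de^{-1}\ZZ^2\times\de\ZZ^2$, which we call a tube, attach
\begin{equation}
\begin{gathered}
    \vp_T(\xi)=(2\de)^{-1}e^{-ia_T\cdot\xi}\vp\big((\xi-v_T)/\de\big),\\
    \ell_T(t)=a_T-2tv_T,\qquad w_T(x,t)=w_{1/\de}(x-\ell_T(t)).
\end{gathered}
\end{equation}
Given $f\in L^2$, let $c_T=\langle f,\vp_T\rangle$, $m_T=|c_T|^2$ and $\ZT=\{T:c_T\neq0\}$. Fourier series on the squares $\theta_v=v+[-\de,\de]^2$ give
\begin{equation}
\label{frame}
    f=\sum_Tc_T\vp_T,\qquad\sum_{T:\,v_T=v}m_T=\int|f(\xi)|^2\vp\big((\xi-v)/\de\big)^2d\xi.
\end{equation}
In particular $\sum_Tm_T=\|f\|_2^2$. So $f\mapsto(c_T)$ is an isometry, and its adjoint is a contraction. Thus for $\ZT'\subset\ZT$,
\begin{equation}
\label{contraction}
    f^{\ZT'}:=\sum_{T\in\ZT'}c_T\vp_T\qquad\text{satisfies}\qquad\|f^{\ZT'}\|_2^2\leq\sum_{T\in\ZT'}m_T.
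\end{equation}
The counting function of $\ZT'$ is
\begin{equation}
    W_{\ZT'}=\sum_{T\in\ZT'}m_Tw_T.
\end{equation}

\begin{lemma}
\label{wp-lemma}
Let $R\geq10^4$, let $f$ be $R$-admissible, and let $\ZT'\subset\ZT$.
\begin{enumerate}
    \item We have $|v_T|\leq2$ for $T\in\ZT$, and $\sum_{T:\,v_T=v}m_T\lesssim\de^2$ for every $v$.
    \item The function $f^{\ZT'}$ is $(2R/3)$-admissible.
    \item If $\ZT'_v=\{T\in\ZT':v_T=v\}$, then
    \begin{equation}
    \label{pointwise}
        |\chi(\de^2t)Ef^{\ZT'_v}(x,t)|^2\lesssim(1+\de^2|t|)^{-2}\,W_{\ZT'_v}(x,t).
    \end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) follows from \eqref{frame} and admissibility. For (2), note that only squares $\theta_v$ meeting $U$ contribute to $f^{\ZT'}$ on $U$, and that they lie in $N_{3\de}(U)$. By \eqref{contraction} and \eqref{frame},
\[
    \int_U|f^{\ZT'}|^2\leq\int_{N_{3\de}(U)}|f|^2\leq|N_{23\de}(U)\cap B^2(0,1)|,
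\]
and $23\de\leq20(2R/3)^{-1/2}$.

For (3), a change of variables gives $|E\vp_T(x,t)|=\frac\de2|E\vp(\de(x-\ell_T(t)),\de^2t)|$. The function $\chi(t)E\vp(x,t)$ is Schwartz, since its Fourier transform is smooth and compactly supported. Hence
\[
    |\chi(\de^2t)E\vp_T(x,t)|\lesssim\de^{-1}(1+\de^2|t|)^{-1}w_T(x,t).
\]
Now apply Cauchy--Schwarz and the bound $\sum_{T:\,v_T=v}w_T\lesssim\de^2$.
\end{proof}

\subsection{An \texorpdfstring{$L^4$}{L4} estimate at one scale}

The point of the next lemma is that the constant in front of the first sum does not depend on $L$.

\begin{lemma}
\label{one-scale}
Let $L\geq2$ and $0<\de\leq L^{-2}$. For $j\in\ZZ^2$ with $|j|\leq3L$, let $G_j$ be a Schwartz function with Fourier support in
$\{(\xi,\om):|L\xi-j|\leq3,\ |\om-|\xi|^2|\leq10\de\}$. Then
\begin{equation}
    \Big\|\sum_jG_j\Big\|_4^2\lesssim\sum_j\|G_j\|_4^2+L^{5/2}\de^{3/2}\sum_j\|G_j\|_2^2.
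\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: pairs.} Let $H_j$ be the Fourier transform of $|G_j|^2$, so that $\|H_j\|_2=\|G_j\|_4^2$ and $\|H_j\|_\infty\lesssim\|G_j\|_2^2$. A point $(\eta,\si)$ in the support of $H_j$ is a difference of two frequencies $(\xi,\om)$, $(\xi',\om')$ of $G_j$. Hence $\si=\eta\cdot(\xi+\xi')+O(\de)$, and so
\begin{equation}
\label{plank}
    L\si=2\eta\cdot j+O(|\eta|+L\de).
\end{equation}
For $d\in\ZZ^2$ and a large absolute constant $C_0$, define
\[
    \Gamma_d=\{(\eta,\si):|\eta\cdot d|\leq C_0|\eta|\ \text{ or }\ |\eta|\leq L\de\},\qquad\be_j(d)=\|H_j\|_{L^2(\Gamma_d)}.
\]
Suppose that $|j-i-d|\leq12$. Subtracting the relations \eqref{plank} for $i$ and for $j$, we see that $H_i\overline{H_j}$ vanishes outside $\Gamma_d$. By Plancherel,
\begin{equation}
\label{pair}
    \|G_iG_j\|_2^2=\langle H_i,H_j\rangle\leq\be_i(d)\be_j(d)\qquad\text{if }|j-i-d|\leq12.
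\end{equation}

\emph{Step 2: rectangles.} Expand $\|\sum_jG_j\|_4^4$ into the terms $\int G_i\overline{G_j}G_k\overline{G_l}$, and write $d=j-i$, $d'=l-i$. The terms are symmetric in $j$ and $l$, so it is enough to bound the sum of their absolute values over $|d'|\leq|d|$. If a term is nonzero, then $G_i,G_j,G_k,G_l$ have frequencies $(\xi_1,\om_1),\ldots,(\xi_4,\om_4)$ with $\xi_1+\xi_3=\xi_2+\xi_4$ and $\om_1+\om_3=\om_2+\om_4$. Therefore
\[
    2(\xi_2-\xi_1)\cdot(\xi_4-\xi_1)=|\xi_1|^2+|\xi_3|^2-|\xi_2|^2-|\xi_4|^2=O(L^{-2}).
\]
In terms of the indices, this gives
\begin{equation}
\label{rectangle}
    |k-l-d|\leq12,\qquad|d\cdot d'|\lesssim1+|d|.
\end{equation}
By \eqref{pair}, the absolute value of the term is at most
\[
    \|G_iG_j\|_2\|G_lG_k\|_2\leq\big(\be_i(d)\be_j(d)\be_k(d)\be_l(d)\big)^{1/2}\leq\be_i(d)\be_k(d)+\be_l(d)\be_j(d).
\]
For $\Delta\in\ZZ^2$ and a large absolute constant $C_1$, let
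\[
    \cd(\Delta)=\{d\in\ZZ^2:|d|\leq6L,\ \ |\Delta|+|d\cdot(\Delta-d)|\leq C_1(1+|d|)\}.
\]
The two diagonals are $k-i=d+d'+O(1)$ and $j-l=d-d'$. So \eqref{rectangle} shows that $d$ lies in both $\cd(k-i)$ and $\cd(j-l)$. Also, each of the triples $(i,k,d)$ and $(l,j,d)$ leaves $O(1)$ choices for the quadruple. Consequently
\begin{equation}
\label{diagonal}
    \Big\|\sum_jG_j\Big\|_4^4\lesssim\sum_{i,k}\sum_{d\in\cd(k-i)}\be_i(d)\be_k(d).
\end{equation}

\emph{Step 3: a diagonal and the direction of a side determine a rectangle.} Fix $\Delta$ and an orthonormal basis $e,e^\perp$ of $\ZR^2$. We claim that only $O(1)$ points $d\in\cd(\Delta)$ satisfy $|e\cdot d|\leq C_0$. Write such a point as $d=re+se^\perp$. Then $|r|\lesssim1$, $|\Delta|\lesssim1+|s|$, and
\[
    |s|\,|\Delta\cdot e^\perp-s|\leq|d\cdot(\Delta-d)|+|r|\,|\Delta\cdot e-r|\lesssim1+|s|.
\]
Thus $s$ is within $O(1)$ of $0$ or of $\Delta\cdot e^\perp$, which proves the claim.

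Taking $e=\eta/|\eta|$, we find that the sets $\Gamma_d$, $d\in\cd(\Delta)$, have bounded overlap in the region $|\eta|>L\de$. In the region $|\eta|\leq L\de$ their overlap is $O(L^2)$, and there the support of $H_j$ has measure $O(L^3\de^3)$ by \eqref{plank}. So for all $j$ and $\Delta$,
\[
    \sum_{d\in\cd(\Delta)}\be_j(d)^2\lesssim\|G_j\|_4^4+L^5\de^3\|G_j\|_2^4.
\]
The lemma follows from \eqref{diagonal} and Cauchy--Schwarz in $d$.
\end{proof}

\subsection{A weighted \texorpdfstring{$L^4$}{L4} estimate}

To iterate Lemma \ref{one-scale} we use hypotheses that are preserved by parabolic rescaling.

\begin{lemma}
\label{weighted}
Let $0<\de\leq1$, and let $V$ be a nonempty $\de$-separated subset of $\{v\in\ZR^2:|v|\leq2\}$. For $v\in V$, suppose that $F_v\in L^2(\ZR^3)$ and a positive continuous $W_v\in L^1(\ZR^3)$ satisfy:
\begin{enumerate}
    \item[(a)] $F_v$ has Fourier support in $\{|\xi-v|\leq2\de,\ |\om-|\xi|^2|\leq\de^2\}$.
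    \item[(b)] $|F_v|^2\leq W_v$.
    \item[(c)] $W_v(z+(x,t))\leq(1+\de|x+2tv|+\de^2|t|)^5\,W_v(z)$ for all $z,(x,t)\in\ZR^3$.
\end{enumerate}
Put $F=\sum_vF_v$ and $W=\sum_vW_v$. Then
\begin{equation}
\label{L4}
    \int_{\ZR^3}\frac{|F|^4}{W}\lessapprox\int_{\ZR^3}W.
\end{equation}
Moreover, if $S=\ZR^2\times I$ for a bounded interval $I$ with $|I|\geq\de^{-1}$, then
\begin{equation}
\label{L2}
    \int_S|F|^2W^{3/2}\lesssim\int_SW^{5/2}.
\end{equation}
\end{lemma}

\begin{proof}
By (c), each $W_v$, and hence any sum $W'$ of some of them, obeys
\begin{equation}
\label{loc-const}
    W'(z)\lesssim(1+\de|z-z'|)^5\,W'(z').
\end{equation}
Let $Q$ be an axis-parallel cube with center $z_Q$ and side length in $[\de^{-1},2\de^{-1}]$. Put $\psi_Q(z)=(\chi\otimes\chi\otimes\chi)(\de(z-z_Q))$, so that $|\psi_Q|\geq1$ on $Q$. The functions $\psi_QF_v$ are Schwartz, and their Fourier supports lie in the boundedly overlapping sets $\{|\xi-v|\leq4\de\}$. By Plancherel, (b) and \eqref{loc-const}, every $V'\subset V$ satisfies
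\begin{equation}
\label{local-L2}
    \Big\|\psi_Q\sum_{v\in V'}F_v\Big\|_2^2\lesssim\sum_{v\in V'}\int|\psi_Q|^2W_v\lesssim|Q|\sum_{v\in V'}W_v(z_Q).
\end{equation}
Such cubes tile $S$, and $W\sim W(z_Q)$ on $Q$. This proves \eqref{L2}.

Let $D(\de)$ be the least constant such that $\int|F|^4/W\leq D(\de)\int W$ for all data as in the lemma. Since $|F|^2\leq(\#V)W$, we have $D(\de)\lesssim\de^{-4}$. We will show that, with an absolute constant $C\geq2$,
\begin{equation}
\label{recursion-D}
    D(\de)\leq C\big(D(L\de)+L^5\big)\qquad\text{for }L\geq2,\ \de\leq L^{-2}.
\end{equation}
Given $0<\e<1$, take $L=C^{1/\e}$ and iterate \eqref{recursion-D} until the scale exceeds $L^{-2}$. This takes $n\leq\log(1/\de)/\log L$ steps. It gives $D(\de)\lesssim C^nL^8\leq L^8\de^{-\e}$, which is \eqref{L4}.

To prove \eqref{recursion-D}, let $V^j=\{v\in V:Lv\in j+[-\frac12,\frac12)^2\}$ for $j\in\ZZ^2$, and discard the empty sets. Let $F^j$ and $W^j$ be the sums of $F_v$ and $W_v$ over $V^j$. For fixed $j$, put $c=j/L$ and
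\[
    x'=(x+2tc)/L,\qquad t'=t/L^2,\qquad v'=L(v-c).
\]
Regard $e^{-i(x\cdot c+t|c|^2)}F_v$ and $W_v$, $v\in V^j$, as functions of $(x',t')$. A frequency $(\xi,\om)$ of $F_v$ becomes $(\xi',\om')$, where $\xi'=L(\xi-c)$ and $\om'-|\xi'|^2=L^2(\om-|\xi|^2)$. Also $L(x'+2t'v')=x+2tv$. So these functions satisfy the hypotheses at scale $L\de$, with $v'$ in place of $v$, and
\begin{equation}
\label{rescaled}
    \int\frac{|F^j|^4}{W^j}\leq D(L\de)\int W^j.
\end{equation}

Now tile $\ZR^3$ by cubes $Q$ of side $\de^{-1}$. The functions $G_j=\psi_QF^j$ satisfy the hypotheses of Lemma \ref{one-scale}, and $\sum_j\|G_j\|_2^2\lesssim\de^{-3}W(z_Q)$ by \eqref{local-L2}. That lemma, followed by Cauchy--Schwarz, yields
\begin{align*}
    \int_Q\frac{|F|^4}{W}&\lesssim\frac{\big(\sum_j\|\psi_QF^j\|_4^2\big)^2}{\sum_jW^j(z_Q)}+L^5\de^{-3}W(z_Q)\\
    &\lesssim\sum_j\frac{\|\psi_QF^j\|_4^4}{W^j(z_Q)}+L^5\int_QW.
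\end{align*}
By \eqref{loc-const} and the decay of $\chi$, we have $\sum_Q|\psi_Q(z)|^4/W^j(z_Q)\lesssim1/W^j(z)$. Summing over $Q$ and using \eqref{rescaled} gives \eqref{recursion-D}.
\end{proof}

\begin{corollary}
\label{analytic}
Let $R\geq10^4$, let $f$ be $R$-admissible, and let $\ZT'\subset\ZT$. Let $S=\ZR^2\times I$, where $I\subset[0,R]$ is an interval with $|I|\geq\de^{-1}$. Then $|Ef^{\ZT'}|^2\lesssim\de^{-2}W_{\ZT'}$ on $S$, and
\begin{equation}
    \int_S|Ef^{\ZT'}|^{16/5}\lessapprox\big(\de^{-2}\|f\|_2^2\big)^{3/5}\Big(\int_SW_{\ZT'}^{5/2}\Big)^{2/5}.
\end{equation}
\end{corollary}

\begin{proof}
We may assume $\ZT'\neq\varnothing$. For each of the $O(\de^{-2})$ points $v$ with $\ZT'_v\neq\varnothing$, take
\[
    F_v=\chi(\de^2t)Ef^{\ZT'_v},\qquad W_v=C(1+\de^2|t|)^{-2}W_{\ZT'_v}.
\]
Then (a) holds by the choice of $\chi$, (b) is \eqref{pointwise} if $C$ is large, and (c) follows from \eqref{weight}. On $S$ we have $|Ef^{\ZT'}|\leq|F|$ and $W\sim W_{\ZT'}$, so the pointwise bound follows from Cauchy--Schwarz. For the integral bound, write
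\[
    |F|^{16/5}=\big(|F|^4/W\big)^{3/5}\big(|F|^2W^{3/2}\big)^{2/5}
\]
and use H\"older's inequality, \eqref{L4}, \eqref{L2} and $\int_{\ZR^3}W\lesssim\de^{-2}\|f\|_2^2$.
\end{proof}

\subsection{A planar estimate}

The tubes, projected radially from a point, become segments in the plane of directions. The line containing the projection of $T$ passes through $v_T$. The next lemma bounds the overlap of such segments.

\begin{lemma}
\label{planar}
Let $\ZT$ and $m_T$ be as in Lemma \ref{wp-lemma}. For any vectors $b_T\in\ZR^2$,
\begin{equation}
    \int_{\ZR^2}\Big(\sum_{T\in\ZT}m_T\int_{-1}^1w_\de(\xi-v_T-ub_T)\,du\Big)^2d\xi\lesssim\log R.
\end{equation}
\end{lemma}

\begin{proof}
Expand the square into a sum over pairs $T,T'$. By symmetry it suffices to treat the pairs with $|b_{T'}|\leq|b_T|$. We have $\sum_Tm_T\lesssim1$ and
\[
    w_\de\ast w_\de\lesssim w_\de\lesssim\sum_{\rho\in\{\de,2\de,4\de,\ldots\}}(\de/\rho)\,\rho^{-2}\Id_{B^2(0,\rho)}.
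\]
It is therefore enough to show, for fixed $T$ and $\rho\geq\de$, that
\begin{equation}
\label{planar-goal}
    \sum_{T':\,|b_{T'}|\leq|b_T|}m_{T'}|X_{T'}|\lesssim\rho^2\log R,
\end{equation}
where $X_{T'}=\{(u,u')\in[-1,1]^2:|v_{T'}+u'b_{T'}-v_T-ub_T|\leq\rho\}$.

Choose orthonormal coordinates in which $b_T=(r,0)$ with $r\geq0$. Write $v_{T'}-v_T=(y_1,y_2)$ and $b_{T'}=(b_1,b_2)$, and suppose that $X_{T'}\neq\varnothing$. Then $|y_1|\leq2r+\rho$. The condition $|y_2+u'b_2|\leq\rho$ confines $u'$ to a set of measure $\lesssim\rho/(\rho+|y_2|)$, because it forces $|b_2|\geq|y_2|/2$ when $|y_2|\geq2\rho$. For each $u'$, the condition $|y_1+u'b_1-ur|\leq\rho$ confines $u$ to a set of measure $\lesssim\rho/(\rho+r)$. Hence
\[
    |X_{T'}|\lesssim\frac{\rho^2}{(\rho+r)(\de+|y_2|)}.
\]
By Lemma \ref{wp-lemma}(1), the sum of $m_{T'}$ over the tubes with $|y_1|\leq2r+\rho$ and $n\de\leq|y_2|<(n+1)\de$ is $O(\de(\rho+r))$. These tubes contribute $O(\rho^2/(n+1))$ to \eqref{planar-goal}. It remains to sum over $0\leq n\leq4/\de$.
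\end{proof}

\section{A two-ends reduction}
\label{two-ends}

Throughout this section $R\geq10^4$, $f\neq0$ is $R$-admissible, and $\ZT$ is its set of tubes. Let $I_1,I_2\subset[0,R]$ be intervals of positive length at distance at least $R/K$, where $K\geq1$. For $i=1,2$ and $T\in\ZT$, put
\begin{equation}
    S_i=\ZR^2\times I_i,\qquad\al_i(T)=\int_{S_i}W_\ZT\,w_T\in(0,\infty).
\end{equation}

\subsection{A bush estimate}

We first show that the tubes through a point of one slab cannot all be crowded in the other slab.

\begin{lemma}
\label{bush}
For every $z\in S_1$,
\begin{equation}
    \sum_{T\in\ZT}m_Tw_T(z)\,\al_2(T)^2\lesssim K^8\de^6\log R.
\end{equation}
The same holds with the indices $1$ and $2$ exchanged.
\end{lemma}

\begin{proof}
Let $z=(x,s)$. For $y,\xi\in\ZR^2$, consider the line integral
\[
    \Phi_y(\xi)=\int_{I_2}W_\ZT\big(y-2(t-s)\xi,\,t\big)\,dt.
\]
For $t\in I_2$ we have $R/K\leq|t-s|\leq R$. Put $u=\frac{R}{K(t-s)}\in[-1,1]$ and $b_T=\frac{K}{2R}(y-\ell_T(s))$. Then
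\[
    y-2(t-s)\xi-\ell_T(t)=-2(t-s)(\xi-v_T-ub_T).
\]
Moreover $w_{1/\de}(2(t-s)\zeta)\leq K^3\de^4w_\de(\zeta)$ for all $\zeta\in\ZR^2$, and $|dt/du|\leq K\de^{-2}$. Therefore
\[
    \Phi_y(\xi)\leq K^4\de^2\sum_{T\in\ZT}m_T\int_{-1}^1w_\de(\xi-v_T-ub_T)\,du.
\]
Lemma \ref{planar} now gives $\|\Phi_y\|_2^2\lesssim K^8\de^4\log R$, uniformly in $y$.

Let $P_T=\{(y,\xi):|y-\ell_T(s)|\leq\de^{-1},\ |\xi-v_T|\leq\de\}$, a set of measure $\pi^2$. If $(y,\xi)\in P_T$, then $|y-2(t-s)\xi-\ell_T(t)|\leq3\de^{-1}$ for $t\in I_2$. So by \eqref{weight},
\[
    \al_2(T)\lesssim\int_{I_2}W_\ZT(\ell_T(t),t)\,dt\lesssim\Phi_y(\xi),\qquad w_T(z)\lesssim w_{1/\de}(x-y).
\]
Lemma \ref{wp-lemma}(1) implies $\sum_Tm_T\Id_{P_T}\lesssim\de^2$. Averaging over each $P_T$ and summing, we get
\[
    \sum_Tm_Tw_T(z)\al_2(T)^2\lesssim\de^2\iint w_{1/\de}(x-y)\Phi_y(\xi)^2\,d\xi\,dy\lesssim K^8\de^6\log R.
\]
The order of $I_1$ and $I_2$ played no role.
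\end{proof}

\subsection{Sorting the tubes}

Define
\begin{equation}
\label{partition}
    \ZT_1=\{T\in\ZT:\al_1(T)>\al_2(T)\},\qquad\ZT_2=\ZT\setminus\ZT_1.
\end{equation}
We say that the tubes of $\ZT_i$ are related to $S_i$ and unrelated to the other slab.

\begin{lemma}
\label{sorting}
The unrelated tubes satisfy
\begin{equation}
    \int_{S_1}W_{\ZT_2}^{5/2}+\int_{S_2}W_{\ZT_1}^{5/2}\lessapprox K^4\de^3\|f\|_2^2.
\end{equation}
\end{lemma}

\begin{proof}
We have $\al_1\leq\al_2$ on $\ZT_2$. By H\"older's inequality and Lemma \ref{bush}, at every point of $S_1$,
\[
    W_{\ZT_2}^{3/2}\leq\Big(\sum_{T\in\ZT_2}m_Tw_T\,\al_1(T)^2\Big)^{1/2}\sum_{T\in\ZT_2}\frac{m_Tw_T}{\al_1(T)}\lessapprox K^4\de^3\sum_{T\in\ZT_2}\frac{m_Tw_T}{\al_1(T)}.
\]
Multiply by $W_{\ZT_2}\leq W_\ZT$ and integrate over $S_1$. By the definition of $\al_1(T)$, the last sum becomes $\sum_{T\in\ZT_2}m_T\leq\|f\|_2^2$. The integral over $S_2$ is estimated in the same way.
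\end{proof}

\section{Induction on scales}
\label{induction}

Fix $16/5<p<\infty$ and put $\ga=(p-16/5)/(30p)$. For $R\geq1$, let $A(R)$ be the least constant such that
\begin{equation}
\label{def-A}
    \|Ef\|_{L^p(\ZR^2\times I)}\leq A(R)\|f\|_2^{2/p}
\end{equation}
for all $R$-admissible $f$ and all intervals $I$ with $|I|\leq R$. For such $f$ we have $\|Ef\|_\infty\leq\|f\|_1\lesssim1$, and $\|Ef(\cdot,t)\|_2\sim\|f\|_2$ for each $t$. Hence
\begin{equation}
\label{base}
    A(R)\lesssim R^{1/p}.
\end{equation}
Our goal is to show that $A(R)$ is bounded.

Let $R\geq10^4$ and let $f\neq0$ be $R$-admissible. Multiplication by $e^{it_0|\xi|^2}$ preserves admissibility and translates $Ef$ in time, so it is enough to consider $I=[0,R]$. Cut $[R/3,2R/3]$ into $n=\lceil R^\ga\rceil\geq2$ equal intervals. One of them carries at most a fraction $1/n$ of $\int_{\ZR^2\times[0,R]}|Ef|^p$. Removing it from $[0,R]$ leaves two intervals $I_1,I_2$. Their lengths lie in $[R/3,2R/3]$, and their distance is $R/K$ with $K=3n\sim R^\ga$. Let $S_i=\ZR^2\times I_i$. Since $(1-1/n)^{-1/p}\leq1+2/n$,
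\begin{equation}
\label{gap}
    \|Ef\|_{L^p(\ZR^2\times[0,R])}\leq(1+2R^{-\ga})\|Ef\|_{L^p(S_1\cup S_2)}.
\end{equation}

Take the partition \eqref{partition} and put $f_i=f^{\ZT_i}$, so that $f=f_1+f_2$. On $S_1\cup S_2$ we have $Ef=F^\sim+F^{\not\sim}$, where
\begin{equation}
    F^\sim=\Id_{S_1}Ef_1+\Id_{S_2}Ef_2,\qquad F^{\not\sim}=\Id_{S_1}Ef_2+\Id_{S_2}Ef_1.
\end{equation}

\subsection{The related function}

Both $f_1$ and $f_2$ are $(2R/3)$-admissible by Lemma \ref{wp-lemma}(2). So \eqref{def-A} and \eqref{contraction} give
\begin{equation}
\label{related}
    \|F^\sim\|_p^p\leq A(2R/3)^p\big(\|f_1\|_2^2+\|f_2\|_2^2\big)\leq A(2R/3)^p\|f\|_2^2.
\end{equation}

\subsection{The unrelated function}

By Corollary \ref{analytic} and Lemma \ref{sorting},
\begin{equation}
\label{critical}
    \int_{S_1}|Ef_2|^{16/5}\lessapprox\big(\de^{-2}\|f\|_2^2\big)^{3/5}\big(K^4\de^3\|f\|_2^2\big)^{2/5}=K^{8/5}\|f\|_2^2.
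\end{equation}
Each $z\in S_1$ lies in a cube of side $\de^{-1}$ contained in $S_1$, and $W_{\ZT_2}\sim W_{\ZT_2}(z)$ on this cube by \eqref{weight}. As $\|f\|_2\lesssim1$, Lemma \ref{sorting} shows that $W_{\ZT_2}(z)^{5/2}\lessapprox K^4\de^6$. The pointwise bound in Corollary \ref{analytic} then gives
\begin{equation}
\label{sup}
    \|Ef_2\|_{L^\infty(S_1)}\lessapprox\de^{-1}(K^4\de^6)^{1/5}=K^{4/5}R^{-1/10}.
\end{equation}
Estimates \eqref{critical} and \eqref{sup} hold equally for $Ef_1$ on $S_2$. Together they imply
\[
    \|F^{\not\sim}\|_p^p\lessapprox K^pR^{-(p-16/5)/10}\|f\|_2^2\sim R^{-2\ga p}\|f\|_2^2,
\]
and consequently
\begin{equation}
\label{unrelated}
    \|F^{\not\sim}\|_p\lesssim R^{-\ga}\|f\|_2^{2/p}.
\end{equation}

\subsection{Wrap up}

From \eqref{gap}, \eqref{related} and \eqref{unrelated} we obtain
\[
    A(R)\leq(1+2R^{-\ga})\big(A(2R/3)+CR^{-\ga}\big)\qquad\text{for }R\geq10^4,
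\]
where $C$ depends only on $p$. With a larger $C$, it follows that
\begin{equation}
    1+A(R)\leq(1+CR^{-\ga})\big(1+A(2R/3)\big).
\end{equation}
Iterate this until the scale falls below $10^4$, and apply \eqref{base} there. The scales form a geometric progression, so
\[
    A(R)\lesssim\prod_{k=0}^\infty\big(1+C(2/3)^{k\ga}\big)<\infty
\]
uniformly in $R$. Finally, a function with $|f|\leq\Id_{B^2(0,1)}$ is admissible at every scale. Taking $I=[-R/2,R/2]$ in \eqref{def-A} and letting $R\to\infty$ gives \eqref{main-esti}, and with it Theorem \ref{main-thm}. \qed

\end{document}
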